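\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\order}{{\mathcal O}}
\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Stability and convergence of arbitrarily high-order hyperbolic relaxation\\ from one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ketcheson and Biswas showed that, in a natural family of first-order hyperbolic
relaxations of $\partial_t u+\sigma_0\partial_x^m u=0$, exactly one member is stable,
and that its solution converges to $u$ in the relaxation limit. We give short proofs
of both results. Because the coefficient matrices are orthogonal, stability is
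equivalent to an energy inequality, from which the stable system can be read off.
The same inequality, applied to two time derivatives of the solution, gives
convergence without eigenvector expansions or correctors. The proofs cover odd and
even $m$ together. They also give uniqueness among all orthogonal couplings and an
explicit first-order error bound for every variable of the system.
\end{abstract}

\section{Introduction}
An evolution equation with high-order spatial derivatives can often be approximated by
a first-order hyperbolic system, in which the derivatives of the solution become new
unknowns and their definitions are imposed through relaxation terms. This is known as
\emph{hyperbolization}, and it goes back to the work of Cattaneo \cite{cattaneo} and
Vernotte \cite{vernotte} on heat conduction. For an equation of order $m$ there are
$2^{m-1}(m-1)!$ ways to assign the relaxation terms and their signs. The main theorem of
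Ketcheson and Biswas \cite[Theorem 1]{KB} says that, for the linear model equation,
exactly one of these is stable. They also show that this one converges at first order
in the relaxation time $\tau$ \cite[Theorem 3]{KB}.

The purpose of this note is to simplify the proofs of these two theorems.
Sections \ref{sec:heat}--\ref{sec:kdv} show the idea in two familiar cases. We prove the
stability theorem in Section~\ref{sec:stability} and the convergence theorem in
Section~\ref{sec:accuracy}, using no result from \cite{KB}. Section~\ref{sec:examples}
contains two more examples, and Section~\ref{sec:discussion} lists some questions that
our arguments leave open.

\subsection{Prior work and motivation}
Hyperbolization has been used to reduce numerical stiffness \cite{toro} and to build
absorbing boundary conditions \cite{besse}; see \cite{KB} for a survey. Here we review
only the proofs that are closest to ours. Results in \cite{KB} are numbered as in the
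arXiv version.

The proof of the stability theorem in \cite{KB} has four parts. Two lemmas, one for
low and one for high wavenumbers, decompose signed permutations into cycles and compute
the spectrum of each cycle. The coupling matrix is then determined entry by entry.
Finally, a separate argument shows that the symbol is similar to a Hermitian matrix.
That last argument applies only to odd $m$, since for even $m$ the system is dissipative.
The energy balance for both parities is written out by Giesselmann and Ranocha \cite{GR},
who attribute it to \cite{KB}. We know of no other proof of uniqueness.

We keep two ideas from \cite{KB}: testing the two extreme wavenumbers, and moving along
the anti-diagonal of the coupling matrix. We dispense with the cycle decompositions
and the similarity argument. In their place is a one-line textbook fact about unitary
matrices (compare \cite[Section 1.2]{HJ}). It produces the necessary conditions directly
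in the form of the classical conditions for an energy estimate \cite{friedrichs}, so
that their sufficiency is immediate.

Convergence is proved in \cite{KB} by perturbation theory for the eigenvalues and
eigenvectors of the symbol. That proof rests on a five-part lemma asserting, among other
things, that the spectrum is simple and purely imaginary; the second property again
requires odd $m$. Explicit spectral projections for $m=3$ appear in \cite{BBKR}.
Giesselmann and Ranocha \cite{GR} use the relative energy method instead. They construct
a corrected approximate solution recursively, treat odd and even $m$ separately, and
allow a nonlinear flux, which we do not. For odd $m$ their theorem gives the rate $\tau$
for the main variable and $\sqrt\tau$ for the others, while their computations show the
rate $\tau$ for all of them.

Our convergence proof needs neither eigenvectors nor a corrected solution. It follows the
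bounded derivative principle of Kreiss \cite{kreiss}, in which one estimates time
derivatives uniformly in the small parameter. Duch\^ene \cite{duchene} used estimates
of that kind to justify a hyperbolization of the Serre--Green--Naghdi equations.

\subsection{The Heat Equation}\label{sec:heat}
For $\partial_t u=\partial_x^2u$, with $q_0\approx u$ and $q_1\approx\partial_xu$,
the two candidate systems are
\begin{align}\label{heatH}
  \partial_t q_0&=\partial_x q_1, & \tau\partial_t q_1&=p\,(q_1-\partial_xq_0), & p&=\pm1.
\end{align}
The choice $p=-1$ is that of Cattaneo and Vernotte. It makes the derivative terms
symmetric and the source dissipative, so that
\[
  \tfrac12\partial_t(q_0^2+\tau q_1^2)=\partial_x(q_0q_1)-q_1^2 .
\]
The choice $p=1$ has neither property, and its constant solutions with $q_1\ne0$ are
replaced by ones that grow like $e^{t/\tau}$.

\subsection{The Linearized Korteweg--de Vries Equation}\label{sec:kdv}
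For $\partial_tu+\partial_x^3u=0$, the system of \cite{besse} becomes
\begin{align*}
  \partial_tq_0+\partial_xq_2&=0, &
  \tau\partial_tq_1&=-(q_2-\partial_xq_1), &
  \tau\partial_tq_2&=q_1-\partial_xq_0,
\end{align*}
and its solutions satisfy
\[
  \tfrac12\partial_t(q_0^2+\tau q_1^2+\tau q_2^2)=\partial_x\left(\tfrac12q_1^2-q_0q_2\right).
\]
If we ask for such an identity, every choice is forced. The term $\partial_xq_2$ in the
first equation must be matched by $\partial_xq_0$ in the third. This brings with it the
source $q_1$, which must be balanced by $-q_2$ in the second. The point of the next
section is that a stable system \emph{must} have an energy estimate of this kind.

The contributions of this note are:
\begin{itemize}
  \item a shorter proof of the stability theorem of \cite{KB}, valid for every orthogonal coupling matrix;
  \item a direct proof of the convergence theorem of \cite{KB}, with explicit constants,
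        for all variables and for data in Sobolev spaces.
\end{itemize}

\section{An energy approach to stability}\label{sec:stability}
Let $m\ge2$ (for $m=1$ there is nothing to relax), and consider
\begin{align}\label{model}
  \partial_tu+\sigma_0\partial_x^mu&=0, & u(x,0)&=u_0(x), &
  \sigma_0&=\begin{cases}\pm1 & m\text{ odd},\\ (-1)^{m/2} & m\text{ even}.\end{cases}
\end{align}
The candidate hyperbolizations have unknowns $q_j\approx\partial_x^ju$ and read
\begin{align}\label{family}
  \partial_tq_0+\sigma_0\partial_xq_{m-1}&=0, &
  \tau\partial_tq_j&=\sum_{l=1}^{m-1}p_{jl}\,(q_l-\partial_xq_{l-1}),\qquad 1\le j\le m-1,
\end{align}
with $\tau>0$. In \cite{KB}, $P=(p_{jl})$ is a signed permutation matrix. We assume only
that it is \emph{real orthogonal}. In matrix form, \eqref{family} is
$D\partial_tq+A\partial_xq=Bq$, where
\[
  A=\begin{bmatrix}0&\sigma_0\\P&0\end{bmatrix},\qquad
  B=\begin{bmatrix}0&0\\0&P\end{bmatrix},\qquad
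  D=\diag(1,\tau,\dots,\tau).
\]
The matrix $A$ is orthogonal as well. We number its rows and columns from $0$, so that
$a_{0,m-1}=\sigma_0$ and $a_{j,l-1}=p_{jl}$ for $1\le j,l\le m-1$.

A Fourier mode $q=y(t)e^{ikx}$, with $k\in\real$, solves \eqref{family} when
\begin{align}\label{ode}
  Dy'=(B-ikA)y .
\end{align}
As in \cite{KB}, the system is \emph{stable} at wavenumber $k$ if every root of the
dispersion relation $\det(-i\omega D+ikA-B)=0$ has $\im\omega\le0$. Equivalently, the
spectrum of $D^{-1}(B-ikA)$ lies in the closed left half-plane. For a Hermitian matrix
$H$, we write $H\le0$ if $H$ is negative semidefinite.

\subsection{Consequences of Stability}\label{sec:necessary}
\begin{lemma}\label{lem:unitary}
If the spectrum of a unitary matrix $U$ lies in the closed left half-plane, then $U+U^*\le0$.
\end{lemma}
\begin{proof}
The Hermitian matrix $U+U^*=U+U^{-1}$ has the eigenvalues $\mu+\mu^{-1}=2\re\mu$, where
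$\mu$ runs over the eigenvalues of $U$.
\end{proof}

Suppose that \eqref{family} is stable for $\tau=1$ and all $k$, so that the spectrum of
$B-ikA$ lies in the closed left half-plane. Setting $k=0$ shows that the same is true
of $P$. Dividing by $|k|$ and letting $k\to\mp\infty$ shows, by continuity of eigenvalues,
that it is true of $\pm iA$. These three matrices are unitary, so Lemma~\ref{lem:unitary}
gives $P+P^T\le0$ and $\pm i(A-A^T)\le0$. That is,
\begin{align}\label{conditions}
  A=A^T\qquad\text{and}\qquad P+P^T\le0 .
\end{align}

\subsection{The stable hyperbolization}\label{sec:unique}
The conditions \eqref{conditions} determine $P$. The first one gives
$p_{m-1,1}=a_{m-1,0}=a_{0,m-1}=\sigma_0$. Suppose that $p_{m-l,l}=\pm1$ for some $l$ with
$1\le l<m/2$. Column $l$ of $P$ is a unit vector, so $p_{ll}=0$. A semidefinite matrix
with a zero diagonal entry vanishes along that row, so row $l$ of $P+P^T$ is zero. Hence
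\begin{align}\label{step}
  -p_{m-l,l}=p_{l,m-l}=a_{l,m-l-1}=a_{m-l-1,l}=p_{m-l-1,l+1}.
\end{align}
By induction, $p_{m-l,l}=\sigma_0(-1)^{l-1}$ for $l\le m/2$ and
$p_{l,m-l}=\sigma_0(-1)^l$ for $l<m/2$. These entries fill the anti-diagonal, and all
others vanish because the columns are unit vectors. Thus
\begin{align}\label{P}
  p_{jl}=\begin{cases}\sigma_0(-1)^{\min(j,\,l-1)} & j+l=m,\\ 0 & j+l\ne m,\end{cases}
\end{align}
which is the matrix of \cite{KB}.

\begin{thm}\label{thm:stability}
Let $P$ be real orthogonal; in particular, $P$ may be any signed permutation matrix.
Then \eqref{family} is stable for every $k\in\real$ and every $\tau>0$ if and only if
$P$ is the matrix \eqref{P}. In that case the energy
\[
  E(y)=y^*Dy=|y_0|^2+\tau\sum_{j=1}^{m-1}|y_j|^2
\]
is non-increasing along every solution of \eqref{ode}.
\end{thm}
\begin{proof}
We have just shown that stability implies \eqref{P}. Conversely, assume \eqref{P}.
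The non-zero entries of $A$ are $a_{jl}=\sigma_0(-1)^{\min(j,l)}$ with $j+l=m-1$, so $A=A^T$.
For $j<l$ with $j+l=m$ we have $p_{jl}=\sigma_0(-1)^j=-p_{lj}$. The only possible
non-zero diagonal entry is $p_{m/2,m/2}=\sigma_0(-1)^{m/2-1}=-1$, for even $m$. So
\eqref{conditions} holds, and \eqref{ode} gives
\begin{align}\label{energy}
  \frac{d}{dt}E(y)=y^*(B+B^T)y-ik\,y^*(A-A^T)y\le0 .
\end{align}
Every solution is therefore bounded for $t\ge0$, which rules out $\im\omega>0$.
\end{proof}

The proof shows that the theorem is also true if stability is taken to mean boundedness
of all solutions of \eqref{ode}.

With $\sigma_j=\sigma_0(-1)^{\min(j,\,m-1-j)}$, the stable system and its natural initial data are
\begin{subequations}\label{system}
\begin{align}
  \partial_tq_0+\sigma_0\partial_xq_{m-1}&=0,\label{system-a}\\
  \tau\partial_tq_j&=\sigma_j(q_{m-j}-\partial_xq_{m-j-1}), && 1\le j\le m-1,\label{system-b}\\
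  q_j(x,0)&=\partial_x^ju_0(x), && 0\le j\le m-1.\label{system-c}
\end{align}
\end{subequations}
The componentwise form printed in \cite{KB} has a misprint, which is corrected in
\cite{GR}; system \eqref{system} is the one defined by the matrix $P$ of \cite{KB}.

\section{Accuracy of the approximation}\label{sec:accuracy}
Take \eqref{heatH} with $p=-1$ and substitute the second equation into the first:
\[
  \partial_tq_0-\partial_x^2q_0=-\tau\,\partial_x\partial_tq_1 .
\]
For a single Fourier mode, first-order convergence follows as soon as $\partial_tq_1$ is
bounded independently of $\tau$. The same is true at every order, and the required bound
comes from \eqref{energy}, because time derivatives of solutions are solutions.

In the next theorem, $u$ and $q$ are the solutions obtained by superposition of Fourier
modes, and $H^s(\real)$ carries the norm with Fourier weight $(1+k^2)^{s/2}$.

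\begin{thm}\label{thm:convergence}
Let $u$ solve \eqref{model} and let $q$ solve \eqref{system}. Let $\tau>0$, $T\ge0$ and
$0\le j\le m-1$, and put $s=3m-2+j$. If $u_0(x)=\sum_{\nu=1}^nc_\nu e^{ik_\nu x}$ with
$k_\nu\in\real$, then
\[
  \|q_j(\cdot,T)-\partial_x^ju(\cdot,T)\|_\infty
  \le m^2(1+T)\,\tau\sum_{\nu=1}^n|c_\nu|\max(1,|k_\nu|)^{s}.
\]
If $u_0\in H^s(\real)$, then
\[
  \|q_j(\cdot,T)-\partial_x^ju(\cdot,T)\|_{L^2}\le m^2(1+T)\,\tau\,\|u_0\|_{H^s}.
\]
\end{thm}
For $j=0$ the first bound gives $\|q_0(\cdot,T)-u(\cdot,T)\|_\infty=\order(\tau)$,
which is \cite[Theorem 3]{KB}.

\subsection{Proof of Theorem \ref{thm:convergence}}
Consider first $u_0=e^{ikx}$. Put $\kappa=\max(1,|k|)$ and $\lambda=-\sigma_0(ik)^m$, so
that $\re\lambda\le0$. Then $u=e^{\lambda t}e^{ikx}$ and $q=y(t)e^{ikx}$, where $y$ solves
\eqref{ode} with $y_j(0)=(ik)^j$.

By \eqref{system-b}, any solution $z$ of \eqref{ode} has $|z_l-ikz_{l-1}|=\tau|z'_{m-l}|$
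for $1\le l\le m-1$. Telescoping gives
\begin{align}\label{telescope}
  |z_j-(ik)^jz_0|=\Bigl|\sum_{l=1}^j(ik)^{j-l}(z_l-ikz_{l-1})\Bigr|
  \le\sum_{l=1}^j\kappa^{j-l}\,\tau|z'_{m-l}| .
\end{align}
We use this inequality twice, first with $z=y'$ and then with $z=y$.

\begin{lemma}\label{lem:derivative}
For all $t\ge0$, $\tau>0$ and $0\le j\le m-1$, we have $|y_j'(t)|\le m\kappa^{m+j}$.
\end{lemma}
\begin{proof}
Both $y'$ and $y''$ solve \eqref{ode}. From \eqref{system}, their initial values are
\[
  y'(0)=(\lambda,0,\dots,0)^T,\qquad y''(0)=(0,\dots,0,-ik\sigma_{m-1}\lambda/\tau)^T .
\]
So \eqref{energy} gives $E(y')\le\kappa^{2m}$ and $E(y'')\le\kappa^{2m+2}/\tau$. In
particular, $|y_0'|\le\kappa^m$ and $\tau|y_l''|\le\kappa^{m+1}$ for $l\ge1$. Now
\eqref{telescope} with $z=y'$ yields $|y_j'|\le(1+j)\kappa^{m+j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
Inserting Lemma~\ref{lem:derivative} into \eqref{telescope} with $z=y$, we get
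\begin{align}\label{constraint}
  |y_j-(ik)^jy_0|\le m^2\tau\kappa^{2m-2+j}.
\end{align}
By \eqref{system-a} and the case $j=m-1$ of \eqref{constraint},
\[
  |y_0'-\lambda y_0|=|k|\,|y_{m-1}-(ik)^{m-1}y_0|\le m^2\tau\kappa^{3m-2}.
\]
Since $y_0(0)=1$ and $\re\lambda\le0$, it follows that
\[
  |y_0(T)-e^{\lambda T}|=\Bigl|\int_0^Te^{\lambda(T-t)}(y_0'-\lambda y_0)\,dt\Bigr|
  \le m^2T\tau\kappa^{3m-2}.
\]
Together with \eqref{constraint}, this gives
$|y_j(T)-(ik)^je^{\lambda T}|\le m^2(1+T)\tau\kappa^{s}$ for every $k\in\real$.
The first bound of the theorem follows by summing over the modes, and the second by
Plancherel's theorem.
\end{proof}

\section{Additional Examples}\label{sec:examples}

\subsection{The Biharmonic Heat Equation}
For $\partial_tu+\partial_x^4u=0$, system \eqref{system} is
\begin{align*}
  \partial_tq_0+\partial_xq_3&=0, & \tau\partial_tq_1&=-(q_3-\partial_xq_2),\\
  \tau\partial_tq_2&=-(q_2-\partial_xq_1), & \tau\partial_tq_3&=q_1-\partial_xq_0 .
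\end{align*}
Here \eqref{energy} reads $\frac{d}{dt}E(y)=-2|y_2|^2$. At $k=0$ the fast modes have
the exponents $-1/\tau$ and $\pm i/\tau$, so one decays and two oscillate without damping.
The proofs above never have to tell them apart.

\subsection{The Schr\"odinger Equation}
The equation $i\partial_tu+\partial_x^2u=0$ has the form \eqref{model} with $m=2$ and the
complex coefficient $\sigma_0=-i$. Let $P=[\,p\,]$ with $|p|=1$. The argument of
Section~\ref{sec:necessary}, with adjoints in place of transposes, shows that stability
requires $A=A^*$, that is, $p=i$. Then $P+P^*=0$ and $E$ is conserved. The resulting system,
\begin{align*}
  i\partial_tq_0+\partial_xq_1&=0, & i\tau\partial_tq_1&=\partial_xq_0-q_1,
\end{align*}
is the linear part of the one proposed in \cite{KB} for the nonlinear Schr\"odinger
equation. Theorem~\ref{thm:convergence} holds for it as well, since its proof uses only
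$|\sigma_j|=1$, $\re\lambda\le0$, and the fact that $E$ does not increase.

\section{Discussion}\label{sec:discussion}
For the family \eqref{family}, the absence of growing modes already implies an energy
inequality. That inequality identifies the stable system, proves its stability, and
bounds its error. Permutations play no role beyond being orthogonal.

The arguments depend on orthogonality and on linearity, and they do not settle:
\begin{itemize}
  \item stability at all wavenumbers for the systems with lower-order terms proposed in
        \cite{KB}, whose coefficient matrices need not be orthogonal;
  \item first-order convergence of the auxiliary variables in the nonlinear setting of \cite{GR};
  \item the best convergence rate for data with less regularity than
        Theorem~\ref{thm:convergence} assumes.
\end{itemize}

\end{document}
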